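\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[PMSCT up to Morita equivalence]{Poisson manifolds of strong compact type\\ up to Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
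We classify up to Morita equivalence the Poisson manifolds of strong compact type with complete leaf space and virtually solvable fundamental group. These include all those of corank at most two and all those with virtually nilpotent fundamental group. The main step is an existence theorem: every symplectic gerbe over a compact complete integral affine orbifold with virtually solvable fundamental group comes from a Poisson manifold of strong compact type. The symplectic leaves are built from Kummer type resolutions of quotients of nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

A Poisson structure $\pi$ on a manifold $M$ turns $T^*M$ into a Lie algebroid. When this algebroid is integrable, its integration with 1-connected source fibers $\Sigma(M)\rightrightarrows M$ is a symplectic groupoid \cite{CF}, which stands to $(M,\pi)$ as a simply connected Lie group stands to its Lie algebra. The counterparts of the compact semisimple Lie algebras are then the following.

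\begin{definition}\cite{CFM1}
A connected Poisson manifold is of strong compact type (a PMSCT) if it is integrable and $\Sigma(M)$ is compact and Hausdorff.
\end{definition}

The analogy asks for a classification. There can be no reasonable one up to isomorphism, since every closed simply connected symplectic manifold is a PMSCT. The natural relation is Xu's Morita equivalence, that is, Morita equivalence of the symplectic groupoids $\Sigma(M)$ \cite{Xu1,Xu2}. It identifies all these symplectic manifolds with a point and retains the transverse geometry.

That geometry has been described by Crainic, Fernandes and Mart\'inez Torres. A PMSCT is regular \cite{CFM3}. Its leaf space is a compact integral affine orbifold, and $\Sigma(M)$ defines over it a symplectic gerbe, which is classified by a Lagrangian Dixmier--Douady class \cite{CFM2}. The theory does not say which of these data occur, and examples are scarce. The first non-symplectic one was obtained by Mart\'inez Torres \cite{Ma}, following Kotschick \cite{Ko}, as a family of K3 surfaces over a circle. With the same method Zwaan \cite{Zw} realized all integral affine circles and 2-tori whose holonomy has integral translational part. These examples, the symplectic ones and their products all have trivial gerbe, and we know of no PMSCT with non-trivial gerbe in the literature.

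The purpose of this paper is to realize all gerbes, under a hypothesis on the leaf space which can fail only if there is a counterexample to the conjecture of Markus or to that of Auslander on closed affine manifolds. To state the result, let $E=\R^n$ and let $A$ be the group of affine functions on $E$ with integral differential and arbitrary real constant term.

\begin{definition}
A triple $(\Gamma,\rho,c)$ of rank $n$ consists of a discrete group $\Gamma$, a homomorphism $\rho\colon\Gamma\to\GL_n(\Z)\ltimes\R^n$ defining a proper and co-compact action on $E$, and a class $c\in H^3(\Gamma;A)$. An isomorphism of triples is an isomorphism of groups together with an element of $\GL_n(\Z)\ltimes\R^n$, which intertwine the actions and match the classes.
\end{definition}

The action need not be free or effective. We call a PMSCT \emph{complete} if its leaf space is complete as an affine orbifold, i.e., is a quotient of $E$. A complete PMSCT $M$ of corank $n$ has a triple of rank $n$. The group is $\pi_1(M)$ and $\rho$ is the affine holonomy. The symplectic area of leafwise spheres is a homomorphism $\pi_2(M)\to A$, and $c$ is, up to sign, the image under it of the first Postnikov invariant of $M$. We shall see that $c$ is the Lagrangian Dixmier--Douady class.

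\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item Two complete PMSCT are Morita equivalent if and only if their triples are isomorphic.
\item Every triple $(\Gamma,\rho,c)$ with $\Gamma$ virtually solvable is the triple of a complete PMSCT.
\end{enumerate}
\end{theorem}

Part (1) is essentially a topological reformulation of the theory in \cite{CFM2}. The main result is part (2). In two cases completeness is automatic:

\begin{corollary}\label{cor:nil}
The Morita classes of PMSCT with virtually nilpotent fundamental group are in bijection with the isomorphism classes of triples with $\Gamma$ virtually nilpotent. For $n\leq 2$, the Morita classes of PMSCT of corank $n$ are in bijection with the isomorphism classes of triples of rank $n$.
\end{corollary}

The example in \cite{Ma} is the orbit space of a quasi-Hamiltonian circle action. Already over the standard 3-torus there are continuous families of PMSCT which have no description of that kind.

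\begin{corollary}\label{cor:torus}
The Morita classes of PMSCT with simply connected leaves and leaf space $\R^3/\Z^3$ are parametrized by
\[ [0,\tfrac12]\ \sqcup\ \{1,2,3,\dots\}.\]
If the parameter of $M$ is irrational or lies in the second set, then no finite cover of $M$ has an isotropic symplectic realization with compact connected fibers. In particular, none is the orbit space of a free quasi-Hamiltonian torus action.
\end{corollary}

The difficulty in Theorem \ref{thm:main} is that $c$ has to vanish when pulled back to $M$. As a consequence it is annihilated by the Euler characteristic of the universal cover of a leaf (Remark \ref{rem:euler}), so K3 surfaces cannot produce a class of infinite order. We first kill $c$ on a bundle of tori, which can be made symplectic because $\Gamma$ has no higher cohomology with polynomial coefficients. The fundamental group of the tori must then be removed without reviving $c$. The usual Kummer construction is of no use here, since its isolated fixed points would form a multisection. We use instead two different involutions. Each fixes a subbundle on which $c$ vanishes, and together they kill the whole fundamental group.

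\section{The invariants of a PMSCT}

Throughout, $\Gamma$ acts properly and co-compactly on $E$ by integral affine maps. We put $\Lambda=A/\R\cong\Z^n$. For a lattice $L$ (a free abelian group of finite rank) we write $T(L)=L_\R/L$, and we set $T=T(\Lambda)$. If $Z$ is a $\Gamma$-space and $N$ is a $\Gamma$-module, $H^*_\Gamma(Z;N)$ is the cohomology of the Borel construction with local coefficients in $N$. A class in $H^*(\Gamma;N)$ \emph{dies on} $Z$ if its image in $H^*_\Gamma(Z;N)$ is zero.

\subsection{The families}

A \emph{family} is a $\Gamma$-manifold $Z$ with an equivariant proper surjective submersion $\mu\colon Z\to E$ whose fibers $Z_x$ are connected. It retracts onto each fiber. A class $\kappa\in H^2(Z;A)$ gives classes $\kappa(x)\in H^2(Z_x;\R)$ by restriction and evaluation at $x$. If the fibers are simply connected, then $H^2(Z;A)=\Hom(H_2(Z),A)$ and the Cartan--Leray spectral sequence gives an exact sequence
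\begin{equation}\label{eq:CL}
0\to H^2(\Gamma;A)\to H^2_\Gamma(Z;A)\to H^2(Z;A)^\Gamma\xrightarrow{d_3}H^3(\Gamma;A)\to H^3_\Gamma(Z;A).
\end{equation}

\begin{definition}\label{def:model}
A model is a family $Z$ with a smooth $\Gamma$-invariant fiberwise symplectic form $\omega$ such that:
\begin{enumerate}
\item the action on $Z$ is free and the fibers are simply connected;
\item there is $\kappa\in H^2(Z;A)^\Gamma$ with $[\omega_x]=\kappa(x)$ for all $x\in E$;
\item the linear part $H_2(Z)\to\Lambda$ of $\kappa$ is onto.
\end{enumerate}
Its triple is $(\Gamma,\rho,d_3\kappa)$.
\end{definition}

The universal cover $Z$ of a complete PMSCT $M$ is a model for $\Gamma=\pi_1(M)$. Indeed, the leaves of $M$ are compact with finite fundamental group, being quotients of the source fibers by free actions of compact groups. By completeness the affine holonomy cover of $M$ is a bundle over $E$ whose fibers are finite covers of the leaves. Hence $Z$ is a finite cover of it, and (1) holds. The lattice defining the integral affine structure consists of the differentials of the areas of leafwise spheres \cite{CF,CFM2}, which gives (2) and (3). The \emph{triple of $M$} is by definition the triple of this model.

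\subsection{The groupoids}

Let $\cT=T^*E/\Lambda=E\times T$, with its canonical symplectic form. The map $F\mapsto dF$ identifies $\cL:=C^\infty(E)/A$ with the group of Lagrangian sections of $\cT$. Since the action is proper, $H^i(\Gamma;C^\infty(E))=0$ for $i>0$, and so
\begin{equation}\label{eq:DD}
H^2(\Gamma;\cL)\cong H^3(\Gamma;A).
\end{equation}
Let $F$ be a normalized 2-cocycle corresponding to $c$. We define a groupoid $\cG_c=\cT\times\Gamma\rightrightarrows E$, in which $(\xi,\gamma)$ with $\xi\in\cT_x$ is an arrow from $\gamma^{-1}x$ to $x$ and
\[(\xi,\gamma)(\xi',\gamma')=\big(\xi+\gamma\xi'+dF(\gamma,\gamma')_x,\ \gamma\gamma'\big).\]
The canonical form on each copy of $\cT$ makes $\cG_c$ a symplectic groupoid. Its Lagrangian bisections form the extension of $\Gamma$ by $\cL$ with class $[F]$, and up to isomorphism it depends only on the triple. The sheaf of Lagrangian sections of $\cT$ has no higher cohomology on $E$. Thus (\ref{eq:DD}) is the group which classifies symplectic gerbes over the orbifold $\Gamma\ltimes E$ in \cite{CFM2}, and $\cG_c$ represents the gerbe with class $c$.

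\begin{proposition}\label{prop:unique}
The symplectic groupoids $\cG_c$ and $\cG_{c'}$ of two triples are Morita equivalent if and only if the triples are isomorphic.
\end{proposition}

\begin{proof}
Only necessity needs proof. Let $E\xleftarrow{\mu}(Q,\sigma)\xrightarrow{\mu'}E'$ be a symplectic Morita bibundle. The components of the $\mu$-fibers are the $\cT'$-orbits, which lie in $\mu'$-fibers, and symmetrically. So the $\cT$-orbits and the $\cT'$-orbits coincide. The map $Q/\cT'\to E$ is a principal $\Gamma'$-bundle, hence trivial. A component of $Q$ is therefore a $\cT$-torsor over $E$, and it has a section $s$. Translating $s$ by a 1-form changes $s^*\sigma$ by the differential of that form, so we may assume that $s$ is Lagrangian.

For an arrow $g\colon x\to y$ of $\cG_c$ define $\Phi(g)$ by $g\cdot s(x)=s(y)\cdot\Phi(g)$. Then $\Phi\colon\cG_c\to\cG_{c'}$ is a fully faithful morphism covering the local diffeomorphism $\psi=\mu'\circ s$. It preserves the symplectic forms because $s$ is Lagrangian. Its restriction to $\cT$ is thus the cotangent lift of $\psi$, whence $d\psi\in\GL_n(\Z)$ everywhere. So $\psi$ is an integral affine isomorphism and $\Phi$ is an isomorphism. Passing to connected components and to Lagrangian bisections we get an isomorphism of triples.
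\end{proof}

\subsection{Models and PMSCT}

When $\Gamma$ acts freely on $E$, the first assertion below is the known criterion for strong compactness \cite{Ma,CFM2,Zw}. The second is in the spirit of the description of the Dixmier--Douady class of a symplectic fibration as a transgression (see \cite{Mar}). It holds up to a universal sign, which we absorb in (\ref{eq:DD}).

\begin{theorem}\label{thm:model}
Let $(Z,\omega)$ be a model with triple $(\Gamma,\rho,c)$. Then $M=Z/\Gamma$ is a complete PMSCT with that triple, and $\Sigma(M)$ is Morita equivalent to $\cG_c$.
\end{theorem}

\begin{proof}
Let $\cO$ be the sheaf of Casimir functions, on $M$ or on $Z$, and $\cA\subset\cO$ the locally constant subsheaf defined by $A$. Leafwise forms resolve $\cO$, so
\[H^0(Z;\cO)=C^\infty(E),\quad H^1(Z;\cO)=0,\quad H^2(Z;\cO)=\Hom(H_2(Z),C^\infty(E)).\]
It follows that $H^0(Z;\cO/\cA)=\cL$ and $H^1(Z;\cO/\cA)=0$. As in (\ref{eq:CL}), the inflation map $H^2(\Gamma;\cL)\to H^2(M;\cO/\cA)$ is then injective.

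We claim that the image of $[\omega]\in H^2(M;\cO)$ in $H^2(M;\cO/\cA)$ is, up to sign, the inflation of the class corresponding to $c$. For a sheaf $\cF$ on $M$, let $\mathsf K(\cF)$ be the total complex of cochains of $\Gamma$ with values in the sections over $Z$ of the Godement resolution. It computes $H^*(M;\cF)$ and contains $C^*(\Gamma;H^0(Z;\cF))$. Since $d_3$ is the transgression, $\kappa$ is represented by some $y\in\mathsf K^2(\cA)$ whose coboundary lies in $C^3(\Gamma;A)$ and represents $c$. Let $w\in\mathsf K^2(\cO)$ be a cocycle representing $[\omega]$. The complex $\mathsf K(\cO)/C^*(\Gamma;C^\infty(E))$ has second cohomology $H^2(Z;\cO)^\Gamma$, and there $y$ and $w$ have the same class. After changing $w$ by a coboundary we therefore have $y-w=F\in C^2(\Gamma;C^\infty(E))$. The coboundary of $F$ represents $c$, and $w\equiv-F$ modulo $\cA$. This proves the claim.

Next we recall the obstruction theory of Dazord and Delzant \cite{DD}. Call \emph{realization} of an open set $U\subset Z$ a principal $T$-bundle over $U$ with an invariant symplectic form for which $\mu$ is a moment map and the reduced forms are the $\omega_x$. This notion is $\Gamma$-invariant, so it makes sense on $M$. Locally the realizations are
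\[\Big(U\times T,\ d\alpha+\sum_k dx_k\wedge dt_k\Big),\]
where $\alpha$ is a 1-form restricting to a primitive of $\omega$ on the leaves. Their sheaf of automorphisms is $\cO/\cA$, a Casimir acting as translation by its differential. Two choices $\alpha_i,\alpha_j$ differ locally by $dh_{ij}+\sum_k g_{ij}^k\,dx_k$, and translation by $g_{ij}$ identifies the two realizations. On a triple overlap the composite of these identifications is, up to sign, the automorphism given by the Casimir $h_{ij}+h_{jl}+h_{li}$, and these Casimirs form a \v Cech cocycle for $[\omega]$. So the realizations form a gerbe on $M$ with band $\cO/\cA$, whose class is up to sign the image of $[\omega]$.

By the claim this class vanishes on $Z$, so there is a global realization $X\to Z$. It is unique up to isomorphism because $H^1(Z;\cO/\cA)=0$. Hence each $\gamma\in\Gamma$ lifts to a symplectomorphism $\phi_\gamma$ of $X$ with $\phi_\gamma(t\cdot p)=(\gamma t)\cdot\phi_\gamma(p)$. The automorphisms $\phi_\gamma\phi_{\gamma'}\phi_{\gamma\gamma'}^{-1}\in\cL$ form the \v Cech cocycle of the gerbe for the covering $Z\to M$. As inflation is injective, this cocycle corresponds to $c$. Therefore
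\[(\xi,\gamma)\cdot p=\xi\cdot\phi_\gamma(p)\]
is a Hamiltonian action of $\cG_c$ on $X$. It is free and proper, and its Poisson quotient is $M$. By \cite{Xu2} the gauge groupoid
\[(X\times_E X)/\cG_c\rightrightarrows M\]
is a symplectic groupoid which integrates $M$ and is Morita equivalent to $\cG_c$. It is a torus bundle over $(Z\times_EZ)/\Gamma$, so it is compact and Hausdorff.

Its source fibers are the fibers $X_x$ of $X\to E$. By the Duistermaat--Heckman theorem, the boundary map $\pi_2(Z_x)\to\pi_1(T)=\Lambda$ of the bundle $X_x\to Z_x$ is up to sign the linear part of $\kappa$, which is onto. So $X_x$ is 1-connected and the gauge groupoid is $\Sigma(M)$. Finally, (2) and (3) in Definition \ref{def:model} say that the integral affine structure of the leaf space $E/\Gamma$ is the one induced from $E$. Hence $M$ is complete and has the stated triple.
\end{proof}

Theorem \ref{thm:model} and Proposition \ref{prop:unique} prove part (1) of Theorem \ref{thm:main}.

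\section{Construction of the PMSCT}

From now on $\Gamma$ is virtually solvable. We have to construct a model with prescribed $d_3\kappa$. The symplectic part of the problem is isolated in the following notion.

\begin{definition}
A polarization of a family $Z$ is a pair $(\kappa,\omega)$, where $\kappa\in H^2_\Gamma(Z;A)$ and $\omega$ is a smooth $\Gamma$-invariant fiberwise symplectic form with $[\omega_x]=\kappa(x)$ for all $x\in E$.
\end{definition}

Note that $\kappa$ is now an equivariant class, so by (\ref{eq:CL}) it contributes nothing to $d_3$. Our main task is to find a polarized family with simply connected fibers on which $c$ dies.

\subsection{The ingredients}

\subsubsection{The lattices}

The group $\Gamma$ is finitely generated. So there is a finitely generated subgroup $K\subset\R$ containing $1$ such that $\rho(\Gamma)\subset\GL_n(\Z)\ltimes K^n$. Then
\[P=\{a\in A\mid a(0)\in K\}\]
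is a $\Gamma$-lattice, an extension of $\Lambda$ by the trivial module $K$. The action on $P$ has finite kernel, so $\Gamma$ is virtually polycyclic by Mal'cev's theorem on solvable subgroups of $\GL(P)$. In particular it is of type $FP_\infty$, and its cohomology commutes with direct limits of coefficients. Enlarging $K$, we may assume that $c$ is the image of a class $c_0\in H^3(\Gamma;P)$.

The \emph{value} of an element of $K^{\otimes m}$ or of $\Sym(K_\Q)$ is its image in $\R$ under multiplication. Let $R=\Sym(P_\Q)$. The next lemma is a version with parameters of the vanishing theorems of Dekimpe and Igodt \cite{DI} and Kasuya \cite{Ka}; the parameters take care of irrational translations. The simple transitivity of the unipotent radical which appears in the proof is classical (see \cite{FG}).

\begin{lemma}\label{lem:vanish}
Let $L$ be a $\Gamma$-lattice. There is a homogeneous $\Delta\in\Sym(K_\Q)$ with non-zero value such that $H^i(\Gamma;L\otimes R[1/\Delta])=0$ for all $i>0$.
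\end{lemma}

\begin{proof}
We may complexify the coefficients and pass to a subgroup of finite index. So we assume that there is a series $1=\Gamma_0\lhd\dots\lhd\Gamma_r=\Gamma$ with infinite cyclic quotients. Then $\Gamma$ acts freely on $E$, and its cohomological dimension is $r=n$. Let $G_k$ be the Zariski closure of $\Gamma_k$ in $\GL(P_\C\oplus L_\C)$, and let $U$ be the unipotent radical of $G=G_n$. These groups are defined over $\Q$. The group $G_k/G_{k-1}$ has a dense cyclic subgroup, so it is the product of a diagonalizable group and $\C^{\epsilon_k}$ with $\epsilon_k\leq1$. Hence $\dim U=\sum\epsilon_k\leq n$.

The group $G$ acts on $V=\Hom(P,\C)$ and preserves the fibers of the projection to $V_0=\Hom(K,\C)$. Evaluation identifies $E$ with the real points of the fiber over the inclusion $r_0\colon K\to\C$. Write $G=U\rtimes H$ with $H$ reductive and defined over $\R$. Choose a real $H$-equivariant linear section $s\colon V_0\to V$; its image is pointwise fixed by $H$. Put $o=s(r_0)$. Then $\Gamma$ preserves the orbit $U(\R)o\subset E$, which is diffeomorphic to a Euclidean space, and acts on it freely and properly. This orbit therefore has dimension at least $n$. We conclude that $\dim U=n$, that all $\epsilon_k$ equal 1, and that $o$ has finite stabilizer in $U$.

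For $v\in V$ let $\Delta(v)$ be the determinant, in rational bases, of
\[\mathrm{Lie}(U)\longrightarrow\Hom(\Lambda,\C),\qquad \xi\longmapsto\xi v.\]
This is a rational homogeneous polynomial with $\Delta(o)\neq0$. It is $U$-invariant because $U$ is unipotent. Orbits of unipotent groups on affine varieties are closed, and $U$ has no torsion. So if $\Delta(v)\ne0$, then $U$ acts simply transitively on the fiber through $v$. It follows that $\Delta$ is constant on all fibers. That is, $\Delta\in\Sym(K_\Q)$, and its value is $\Delta(o)$. Moreover $(gH,r)\mapsto g\,s(r)$ is a bijection, hence an isomorphism of smooth varieties,
\[G/H\times\{r\in V_0\mid\Delta(r)\neq0\}\longrightarrow\{v\in V\mid \Delta(v)\neq0\}.\]
Thus $R_\C[1/\Delta]$ is a sum of copies of $\C[G/H]$, which is a direct summand of $\C[G]$ since $H$ is reductive. As $L\otimes\C[G]$ is a sum of copies of $\C[G]$, it is enough to show that $H^i(\Gamma_k;\C[G_k])=0$ for $i>0$.

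We use induction on $k$. Since $G_{k-1}$ is normal in $G_k$, the rational $G_{k-1}$-module $\C[G_k]$ is injective \cite[I.6]{Ja}, so it is a direct summand of a sum of copies of $\C[G_{k-1}]$. By induction and the Hochschild--Serre spectral sequence,
\[H^i(\Gamma_k;\C[G_k])=H^i(\Z;\C[G_k/G_{k-1}]).\]
Because $\epsilon_k=1$, the last module is a sum of copies of $\C[t]$, on each of which the generator acts by $q(t)\mapsto\lambda q(t+1)$ for some $\lambda\in\C^*$. This operator minus the identity is onto, which finishes the proof.
\end{proof}

Let $D=\langle\iota_0,\iota_1\mid\iota_0^2=\iota_1^2=1\rangle$ be the infinite dihedral group. It acts trivially on $E$ and on $P$, and on $\R$ by $\iota_0(s)=-s$, $\iota_1(s)=1-s$. We write $(\Gamma',E')$ for either $(\Gamma,E)$ or $(\Gamma\times D,E\times\R)$.

\begin{lemma}\label{lem:efface}
Let $L$ be a $\Gamma'$-lattice and $\xi\in H^i(\Gamma';L)$, with $i\geq2$.
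\begin{enumerate}
\item There are $m\geq1$ and $f\in K^{\otimes m}$ with non-zero value such that $\xi\otimes f=0$ in $H^i(\Gamma';L\otimes P^{\otimes m})$.
\item The class $\xi$ is killed by an embedding of $\Gamma'$-lattices with torsion-free cokernel.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $D$ has rational cohomological dimension one. So in both cases Lemma \ref{lem:vanish} gives $H^i(\Gamma';L\otimes R[1/\Delta])=0$. Therefore the product of $\xi$ with some power of $\Delta$, of degree $m$ say, vanishes in $H^i(\Gamma';L\otimes\Sym^mP_\Q)$. Regard that power as a symmetric tensor, and multiply it by an integer which clears denominators and kills torsion. If $m=0$, tensor the result with $1\in K$. This proves (1).

Write $f=kf_0$ with $k\in\Z$ and $f_0$ primitive. The embedding $l\mapsto l\otimes f_0$ of $L$ in $L_1=L\otimes P^{\otimes m}$ has torsion-free cokernel, and the image $\xi_1$ of $\xi$ satisfies $k\xi_1=0$. So $\xi_1$ is the Bockstein of a class in $H^{i-1}(\Gamma';L_1/kL_1)$. Virtually polycyclic groups are good in the sense of Serre \cite[I.2.6]{Se2}: a class of positive degree with finite coefficients vanishes on a subgroup of finite index. Hence $\xi_1$ vanishes on such a subgroup. By Shapiro's lemma it is killed by the embedding of $L_1$ in the lattice coinduced from that subgroup, and this embedding splits over $\Z$.
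\end{proof}

\subsubsection{The torus bundles}

Let $L$ be a $\Gamma'$-lattice. Since $E'$ is contractible and the action is proper, the $\Gamma'$-equivariant principal $T(L)$-bundles $Y\to E'$ are classified by their Euler class
\[e\in H^1(\Gamma';C^\infty(E',T(L)))\cong H^2(\Gamma';L).\]
Up to sign, $e$ is the transgression of the tautological class in $H^1(T(L);L)$. If a homomorphism of $\Gamma'$-lattices $j\colon L\to L''$ kills $e$, then the associated $T(L'')$-bundle is equivariantly trivial. This means that there is an equivariant smooth map
\begin{equation}\label{eq:J}
J\colon Y\to T(L''),\qquad J(y+t)=J(y)+jt\quad (t\in T(L)).
\end{equation}

Choose $f\in K^{\otimes m}$ with non-zero value and $e\otimes f=0$, as in Lemma \ref{lem:efface}. Put $W_k=L\otimes P^{\otimes k}$, and let $h\colon Y\to T(W_m)$ be the map (\ref{eq:J}) for $l\mapsto l\otimes f$. We enlarge $Y$ to
\[Y^+=Y\times\prod_{k=1}^mT(W_k)\times\prod_{k=0}^mT(W_k^*).\]
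Let $dv_k$ and $dw_k$ be the Maurer--Cartan forms of $T(W_k)$ and $T(W_k^*)$. Using the equivariant pairings $W_k\times W_k^*\to\Z\subset A$ and $W_k\times W_{k-1}^*\to P\subset A$, we define a 2-form on $Y^+$ with values in the affine functions on $E$:
\begin{equation}\label{eq:Omega}
\Omega=\langle dh\wedge dw_m\rangle+\sum_{k=1}^m\big(\langle dv_k\wedge dw_k\rangle-\langle dv_k\wedge dw_{k-1}\rangle\big).
\end{equation}
The formula is modelled on Higman's trick for linearizing polynomial matrices.

\begin{lemma}\label{lem:torus}
The form $\Omega$ is closed and $\Gamma'$-invariant, and it represents the image of a class in $H^2_{\Gamma'}(Y^+;A)$. For every $x\in E$ the real 2-form $\Omega(x)$ is non-degenerate on the fibers of $Y^+\to E'$.
\end{lemma}

\begin{proof}
For a $\Gamma'$-lattice $W$, the Maurer--Cartan form of $T(W)$ is closed and invariant, and it represents the integral class
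\[\mathrm{id}\in\Hom_{\Gamma'}(W,W)=H^1_{\Gamma'}(T(W),0;W).\]
So $\Omega$ represents a sum of cup products of pullbacks of such classes, with respect to pairings with values in $A$.

Let $\varepsilon_x\colon (W_k)_\R\to (W_{k-1})_\R$ be evaluation of the last factor at $x$. On a fiber, $\Omega(x)$ pairs $\bigoplus_{k=0}^m(W_k)_\R$ with its dual through the endomorphism
\[(l,v_1,\dots,v_m)\longmapsto(-\varepsilon_xv_1,\ v_1-\varepsilon_xv_2,\ \dots,\ v_{m-1}-\varepsilon_xv_m,\ v_m+l\otimes f).\]
An element of the kernel has $v_k=-\varepsilon_x^{m-k}(l\otimes f)$ and $\varepsilon_x^m(l\otimes f)=0$. The last expression is $l$ times the value of $f$. So the kernel is zero.
\end{proof}

Evaluating $\Omega$ at each point of $Y^+$ on the image of that point in $E$, we obtain a $\Gamma'$-invariant real 2-form $\omega^+$, which agrees with $\Omega(x)$ over $x$.

\subsubsection{The resolution}

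Resolving a finite quotient of a nilmanifold is a known source of simply connected symplectic manifolds \cite{FM,MR}. We need to do it in families, keeping track of the polarization.

\begin{lemma}\label{lem:kummer}
Let $(Z,\kappa,\omega)$ be a polarized family. Let $\iota$ be an involution of $Z$ which commutes with $\Gamma$ and preserves $\mu$ and $\omega$, and whose fixed set has codimension at least four. Then there are a polarized family $(\widetilde Z,\tilde\kappa,\tilde\omega)$ and a continuous equivariant map $b\colon\widetilde Z\to Z/\iota$ over $E$ such that:
\begin{enumerate}
\item on each fiber, $b$ is an isomorphism on $\pi_1$ and is onto on $H_2$;
\item $\tilde\kappa$ differs by a class with coefficients in $\R\subset A$ from $b^*\bar\kappa$, where $\bar\kappa\in H^2_\Gamma(Z/\iota;A)$ pulls back to $\kappa+\iota^*\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed set $Z^\iota$ submerses properly to $E$ and meets the fibers in symplectic submanifolds. Let $\nu$ be its fiberwise symplectic normal bundle. The action of $\Gamma\times\langle\iota\rangle$ is proper, so we may choose an invariant metric on $Z$, and an invariant compatible Hermitian structure and unitary connection on $\nu$. Moser's proof of the symplectic neighborhood theorem, applied on each fiber with the radial homotopy operator, requires no further choices. By co-compactness it gives, for some $\epsilon>0$, an equivariant fiberwise symplectic identification of a neighborhood of $Z^\iota$ with $\{H<3\epsilon\}\subset\nu$. Here $H(v)=|v|^2/2$ and $\nu$ carries the coupling form. The function $H$ generates the scalar action of $U(1)$, and $\iota=-1$.

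The circle $U(1)/\{\pm1\}$ acts freely on $\{0<H<3\epsilon\}/\iota$. Let $\widetilde Z$ be the fiberwise symplectic cut \cite{Le} of $Z/\iota$ at $H=\epsilon$: we remove $\{H<\epsilon\}$ and collapse the circles in the boundary. This is a family with an invariant fiberwise symplectic form $\omega'$. It contains the invariant co-oriented submanifold $\cE=\mathbb P(\nu)$ of codimension two. Let $b$ be the identity outside $\{H<2\epsilon\}$, and inside let it be a radial rescaling which projects $\cE$ onto $Z^\iota$. Then $Z_x/\iota$ is the homotopy pushout of $\widetilde Z_x\leftarrow\cE_x\to Z^\iota_x$. The second map is a bundle of complex projective spaces, so it is 2-connected. Hence $b$ is 2-connected on fibers, which gives (1).

Regard $[\omega_x]$ as a real class on $Z_x/\iota$. On the complement of $\cE_x$ the map $b$ is homotopic to the inclusion. So $[\omega'_x]-b^*[\omega_x]$ is a combination of the classes dual to the components of $\cE_x$. The fibers of $\cE_x\to Z_x^\iota$ have positive dimension. A line in one of them has area $2\pi\epsilon$, is collapsed by $b$, and has intersection number $-2$ with $\cE_x$. Therefore
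\[[\omega'_x]=b^*[\omega_x]-\pi\epsilon[\cE_x].\]
Let $\bar\kappa$ be the transfer of $\kappa$ \cite[Ch.~III]{Br} for the action of $\iota$ on the Borel construction of $Z$. It pulls back to $\kappa+\iota^*\kappa$, so $\bar\kappa(x)=2[\omega_x]$. Let $[\cE]\in H^2_\Gamma(\widetilde Z;\Z)$ be given by the equivariant Thom class. Then $\tilde\kappa=b^*\bar\kappa-2\pi\epsilon[\cE]$ and $\tilde\omega=2\omega'$ form a polarization.
\end{proof}

\subsection{Killing the class on a simply connected family}

\begin{proposition}\label{prop:kill}
There is a polarized family $Z_1$ with simply connected fibers on which $c$ dies.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:efface} there is an exact sequence of $\Gamma$-lattices
\[0\longrightarrow P\longrightarrow L'\xrightarrow{\ p\ }L\longrightarrow0\]
such that $c_0$ vanishes in $H^3(\Gamma;L')$. So $c_0=\delta e$ for some $e\in H^2(\Gamma;L)$, where $\delta$ is the connecting homomorphism. By the same lemma there is an embedding $j\colon L\to L''$ with torsion-free cokernel which kills $e$. Let $Y_e\to E$ be the $T(L)$-bundle with Euler class $e$, and let $J\colon Y_e\to T(L'')$ be as in (\ref{eq:J}).

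\smallskip
\emph{The two involutions.} Let $N=L\oplus L'\oplus L''$. On the principal $T(N)$-bundle $Y_e\times T(L')\times T(L'')$ we define
\begin{align*}
\iota_0(y,t',t'')&=(y,\ -t',\ -t''),\\
\iota_1(y,t',t'')&=(y-2pt',\ -t',\ 2J(y-pt')-t'').
\end{align*}
Note that $\iota_1$ preserves $y-pt'$. Both maps are involutions, commute with $\Gamma$, and are affine on the fibers. Both have fixed points in every fiber, namely $(y,0,0)$ and $(y,0,J(y))$. Their linear parts make $N$ a $(\Gamma\times D)$-lattice, in which the $(\pm1)$-eigenlattices of $\iota_0$ and $\iota_1$ are
\begin{align*}
N_0^+&=\{(l,0,0)\},& N_0^-&=\{(0,l',l'')\},\\
N_1^+&=\{(l,0,jl)\},& N_1^-&=\{(pl',l',l'')\}.
\end{align*}
Since $p$ is onto, $N=N_0^-+N_1^-$. Since $j$ is injective with torsion-free cokernel, the sum $N_0^++N_1^+=L\oplus0\oplus jL$ is direct and is a direct summand of $N$. So every element of $N^*$ is the sum of one which vanishes on $N_0^+$ and one which vanishes on $N_1^+$. A functional vanishing on $N_i^+$ is anti-invariant under $\iota_i$. We have shown:
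\begin{equation}\label{eq:span}
\text{$N$ and $N^*$ are generated by $(-1)$-eigenvectors of $\iota_0$ and $\iota_1$.}
\end{equation}

\smallskip
\emph{The family.} With the diagonal action of $D$, the space
\[Y=Y_e\times T(L')\times T(L'')\times\R\]
is a $(\Gamma\times D)$-equivariant principal $T(N)$-bundle over $E\times\R$. We form $Y^+$ and $\omega^+$ as above. Let $S^1=\R/\Z$ have coordinate $s'$, and let both $\iota_0$ and $\iota_1$ act on it by $s'\mapsto-s'$. The element $u=\iota_1\iota_0$ translates the coordinate $s\in\R$ by one, so
\[Z=(Y^+\times S^1)/\langle u\rangle\]
is a family. It carries the involution $\iota$ which generates $D/\langle u\rangle$. (The fibers are nilmanifolds, as $u$ is unipotent on $N$.)

The form $\omega^++ds\wedge ds'$ is $(\Gamma\times D)$-invariant. By Lemma \ref{lem:torus}, on the fiber of $Y^+$ over $x\in E$ the form $\omega^+$ is closed, and its kernel is a line field on which $ds\neq0$. So $\omega^++ds\wedge ds'$ is symplectic on the fibers of $Z$. The class of Lemma \ref{lem:torus} restricts to a class in $H^2_{\Gamma\times\langle u\rangle}(Y^+;A)=H^2_\Gamma(Y^+/\langle u\rangle;A)$. Adding $[ds\wedge ds']$ to its pullback we obtain a polarization of $Z$.

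At a fixed point of $\iota$ the $(-1)$-eigenspace has dimension at least $2+\operatorname{rank}L'\geq3$. It is symplectic, so its dimension is at least four. Let $Z_1=\widetilde Z$ be given by Lemma \ref{lem:kummer}. It remains to show that
\[Z/\iota=(Y^+\times S^1)/D\]
has simply connected fibers, and that $c_0$ dies on it.

\smallskip
\emph{The fundamental group.} A fiber of $Z/\iota$ is $(\mathbb T\times\R\times S^1)/D$, where $\mathbb T$ is a torus on which $D$ acts affinely. As a $D$-module its lattice $\mathbb L$ is a sum of copies of $N$ and $N^*$, because $D$ acts trivially on $P$. Each $\iota_i$ has a fixed point in $\mathbb T\times\R\times S^1$, so it has a lift $\tilde\iota_i$ with a fixed point in the universal cover, which is an affine space. The fiber is the quotient of this affine space by the discontinuous group $\Pi$ generated by $\mathbb L$, by $\tilde\iota_0$ and $\tilde\iota_1$, and by the unit translation in $s'$.

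If $\tau$ is a translation by a $(-1)$-eigenvector of $\tilde\iota_i$, then $\tau\tilde\iota_i$ also has a fixed point. This applies to the translation in $s'$ and, by (\ref{eq:span}), to a set of generators of $\mathbb L$. So $\Pi$ is generated by elements with fixed points. By Armstrong's theorem \cite{Ar} the quotient is simply connected.

\smallskip
\emph{The class.} Let $\cC$ be the double mapping cylinder of the equivariant maps
\[q_0,q_1\colon Y_e\times T(L')\longrightarrow Y_e,\qquad q_0(y,t')=y,\quad q_1(y,t')=y-pt'.\]
The space $Y/D$ is obtained from $Y_e\times T(L')\times T(L'')\times[0,\frac12]$ by dividing one end by $\iota_0$ and the other by $\iota_1$. Since $q_i$ is $\iota_i$-invariant, forgetting $t''$ defines an equivariant map $Y/D\to\cC$, and hence an equivariant map $Z/\iota\to\cC$. So it suffices to show that $c_0=\delta e$ dies on $\cC$, or equivalently that the image of $e$ in $H^2_\Gamma(\cC;L)$ lifts to $H^2_\Gamma(\cC;L')$.

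Fix a cocycle on $B\Gamma$ representing $e$. Its pullback to the Borel construction of $Y_e$ is the coboundary of an $L$-valued 1-cochain $\theta$, which restricts to the tautological class on a fiber, up to sign. Hence the image of $e$ in $H^2_\Gamma(\cC;L)$ is, up to sign, the Mayer--Vietoris coboundary of the cocycle
\[w=q_0^*\theta-q_1^*\theta.\]
This cocycle vanishes on $Y_e\times0$. The pair $(Y_e\times T(L'),Y_e\times0)$ has $H_0=0$ and $H_1=L'$. So for every $\Gamma$-module $W$ there is a natural isomorphism
\[H^1_\Gamma(Y_e\times T(L'),Y_e\times0;W)\cong\Hom_\Gamma(L',W),\]
given by restriction to $\{y\}\times T(L')$. It sends $[w]$ to $\pm p\in\Hom_\Gamma(L',L)$, which is the image of $\pm\mathrm{id}\in\Hom_\Gamma(L',L')$. Thus $[w]$ lifts to a class with coefficients in $L'$, and so does its Mayer--Vietoris coboundary.
\end{proof}

\subsection{The PMSCT}

Condition (3) in Definition \ref{def:model} will come from a second family.

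\begin{proposition}\label{prop:full}
There is a polarized family $(Z_2,\kappa_2,\omega_2)$ with simply connected fibers such that the linear part $H_2(Z_2)\to\Lambda$ of $\kappa_2$ is onto.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:torus} to the trivial bundle $Y=E\times T(\Z)$, with $m=1$, $f=1$ and $h(x,t)=t\otimes1$. We obtain a polarization $(\kappa,\omega^+)$ of
\[Y^+=E\times T(\Z)\times T(P)\times T(\Z^*)\times T(P^*).\]
Let $\iota$ act as $-1$ on the tori, and let $Z_2$ be given by Lemma \ref{lem:kummer}. Its fibers are simply connected, again by \cite{Ar}.

Let $a\in P$. By (\ref{eq:Omega}), $\kappa$ takes the value $-a$ on the 2-torus mapped to a fiber by $v_1=t_1a$, $w_0=t_2$. This map commutes with $-1$, so it induces a map from the sphere $(\R^2/\Z^2)/\{\pm1\}$ to a fiber of $Y^+/\iota$. The torus covers the sphere with degree two and $A$ has no torsion, so $\bar\kappa$ takes the value $-a$ on the sphere. By Lemma \ref{lem:kummer} there is a class in $H_2(Z_2)$ on which $\kappa_2$ equals $-a$ up to a constant. Since $P\to\Lambda$ is onto, the proof is complete.
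\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:main}]
Let $(Z_1,\kappa_1,\omega_1)$ be as in Proposition \ref{prop:kill}. By (\ref{eq:CL}) there is $y\in H^2(Z_1;A)^\Gamma$ with $d_3y=c$. Represent $y$ by a closed 2-form with values in the affine functions, evaluate it at $\mu$, and restrict it to the fibers. This gives a fiberwise closed form $\eta'$ with $[\eta'_x]=y(x)$. Choose $\chi\in C^\infty_c(E)$ with $\sum_\gamma\chi\circ\gamma=1$. Since $y$ is invariant, the form
\[\eta=\sum_{\gamma\in\Gamma}\gamma^*\big((\chi\circ\mu)\,\eta'\big)\]
has the same properties as $\eta'$, and it is $\Gamma$-invariant. By co-compactness, $\eta+k\omega_1$ is fiberwise symplectic for a large integer $k$.

Let $\Gamma^\circ$ be a torsion-free normal subgroup of finite index in $\Gamma$. By a theorem of Serre \cite{Se1}, the finite group $\Gamma/\Gamma^\circ$ acts freely and holomorphically on a simply connected smooth projective variety $S$. Let $\omega_S$ be an invariant K\"ahler form. Its class extends to $H^2_\Gamma(S;\R)$. We define
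\[Z=(Z_1\times_EZ_2)\times S,\qquad \omega=(\eta+k\omega_1)+\omega_2+\omega_S.\]
Note that
\begin{enumerate}
\item the fibers are simply connected, and the action is free because its stabilizers are finite subgroups of $\Gamma^\circ$;
\item $[\omega_x]=\kappa(x)$, where $\kappa=y+k\kappa_1+\kappa_2+[\omega_S]\in H^2(Z;A)^\Gamma$;
\item the linear part of $\kappa$ is already onto on the summand $H_2(Z_2)$ of $H_2(Z)$.
\end{enumerate}
So $(Z,\omega)$ is a model. The last three summands of $\kappa$ come from equivariant classes, whence $d_3\kappa=d_3y=c$. By Theorem \ref{thm:model}, $Z/\Gamma$ is a complete PMSCT with triple $(\Gamma,\rho,c)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nil}]
Let $B$ be a compact effective integral affine orbifold of dimension $n$. The kernel of its linear holonomy reduced modulo 3 meets the isotropy groups trivially, by Minkowski's lemma, and acts with determinant one. So $B$ is finitely covered by a closed affine manifold $B'$ with a parallel volume form. Such a manifold is complete if its holonomy is virtually nilpotent \cite{FGH}. This applies to the leaf space of a PMSCT with virtually nilpotent fundamental group.

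It also applies if $n\leq2$, since then $B'$ is a point, a circle or a torus \cite{Be}. In that case the group of any triple is an extension of a virtually abelian group by a finite one, so it is virtually solvable. Both statements now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
These PMSCT are the complete ones for which $\Gamma=\Z^3$ acts by the standard translations. By Poincar\'e duality $H^3(\Gamma;A)$ is the module of coinvariants
\[A/\Z\cong\R/\Z\times\Z^3.\]
An element $\psi\in\GL_3(\Z)\ltimes\R^3$ acts on it by $a\mapsto\det(d\psi)\,a\circ\psi^{-1}$. The orbits of constant functions form $(\R/\Z)/\{\pm1\}=[0,\frac12]$. The orbit of a non-constant $a$ is determined by the divisibility of $da$. Theorem \ref{thm:main} gives the parametrization.

For the parameters in the statement $c$ has infinite order, and so does its restriction to any subgroup of finite index. It is therefore enough to show that $c$ is torsion if $M$ has an isotropic realization with compact connected fibers. By \cite{DD}, such a realization defines a transverse integral affine structure, with sheaf of integral affine functions $\cA'\subset\cO$, such that $[\omega]$ comes from $H^2(M;\cA')$. In particular the areas of spheres are sections of $\cA'$. So $\cA\subset\cA'$, with some finite index $k$. Then $k\kappa$ comes from $H^2(M;\cA)$, and $kc=0$ by (\ref{eq:CL}).
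\end{proof}

\begin{remark}\label{rem:euler}
Two features of the construction are forced. Let $Z$ be any model, with fibers of dimension $2d$. Since $c$ dies on $Z$, integrating along the fibers its product with the vertical Euler class gives $\chi(Z_x)\,c=0$. Thus $24c=0$ for a family of K3 surfaces. Also, applying $d_3$ to $\kappa^{d+1}=0$ shows that $(\int\kappa^d)\,c$ vanishes in the cohomology of $\Gamma$ with coefficients in the polynomials on $E$. The polynomial $\int\kappa^d$ is invariant, hence bounded, hence a non-zero constant. So $c$ itself vanishes there, and a result like Lemma \ref{lem:vanish} is needed if all classes are to occur. We do not know which classes occur if the leaf space is incomplete or $\Gamma$ is not virtually solvable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968).

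\bibitem{Be} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960).

\bibitem{Br} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004).

\bibitem{CFM1} M. Crainic, R. L. Fernandes, D. Mart\'inez Torres, \emph{Poisson manifolds of compact types (PMCT 1)}, J. Reine Angew. Math. 756 (2019); arXiv:1510.07108.

\bibitem{CFM2} M. Crainic, R. L. Fernandes, D. Mart\'inez Torres, \emph{Regular Poisson manifolds of compact types}, Ast\'erisque 413 (2019); arXiv:1603.00064.

\bibitem{CFM3} M. Crainic, R. L. Fernandes, D. Mart\'inez Torres, \emph{Poisson manifolds of compact types}, with an appendix by J. Mundinger, arXiv:2504.06447.

\bibitem{DD} P. Dazord, T. Delzant, \emph{Le probl\`eme g\'en\'eral des variables actions-angles}, J. Differential Geom. 26 (1987).

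\bibitem{DI} K. Dekimpe, P. Igodt, \emph{Polycyclic-by-finite groups admit a bounded-degree polynomial structure}, Invent. Math. 129 (1997).

\bibitem{FM} M. Fern\'andez, V. Mu\~noz, \emph{An 8-dimensional nonformal, simply connected, symplectic manifold}, Ann. of Math. 167 (2008).

\bibitem{FG} D. Fried, W. M. Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. 47 (1983).

\bibitem{FGH} D. Fried, W. M. Goldman, M. W. Hirsch, \emph{Affine manifolds with nilpotent holonomy}, Comment. Math. Helv. 56 (1981).

\bibitem{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Ka} H. Kasuya, \emph{Central theorems for cohomologies of certain solvable groups}, arXiv:1311.1310.

\bibitem{Ko} D. Kotschick, \emph{Free circle actions with contractible orbits on symplectic manifolds}, Math. Z. 252 (2006).

\bibitem{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995).

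\bibitem{Ma} D. Mart\'inez Torres, \emph{A Poisson manifold of strong compact type}, arXiv:1312.7267.

\bibitem{Mar} S. Maruyama, \emph{The Dixmier--Douady class, the action homomorphism, and group cocycles on the symplectomorphism group}, arXiv:2009.01022.

\bibitem{MR} V. Mu\~noz, J. A. Rojo, \emph{Symplectic resolution of orbifolds with homogeneous isotropy}, arXiv:1805.01160.

\bibitem{Se1} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958.

\bibitem{Se2} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Xu1} P. Xu, \emph{Morita equivalence of Poisson manifolds}, Comm. Math. Phys. 142 (1991).

\bibitem{Xu2} P. Xu, \emph{Morita equivalent symplectic groupoids}, in Symplectic geometry, groupoids, and integrable systems, MSRI Publ. 20, Springer, 1991.

\bibitem{Zw} L. Zwaan, \emph{Poisson manifolds of strong compact type over 2-tori}, arXiv:2103.04157.

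\end{thebibliography}

\end{document}
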